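\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\demo}{{\it Proof. }}
\DeclareMathOperator{\fix}{fix}

\title{\Large An elementary proof of subgroup conjugacy separability\\
for virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group is subgroup conjugacy separable (SCS) if its finite quotients
distinguish the conjugacy classes of its finitely generated subgroups.
Bogopolski and Grunewald established this property and its into-conjugacy
version for free groups, and for finite trees of finite groups under a
normalizer condition. We give a short proof of both properties which applies
to all virtually free groups. It uses one double cover and one count of fixed
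points, and it does not rely on conjugacy separability, virtual retractions or
profinite trees.
\end{abstract}

\section{Introduction}

Residual properties say that certain questions about a group can be answered
in its finite quotients. We are concerned with three such questions about
subgroups. We write $K^g=g^{-1}Kg$, and say that $K$ is {\it conjugate into}
$H$ if $K^g\leqslant H$ for some $g$ in the ambient group.

\begin{defn}{\rm Let $H$ and $K$ range over the finitely generated subgroups
of a group~$G$. Then $G$ is

1) {\it subgroup separable} (LERF), if each $H$ is an intersection of
subgroups of finite index;

2) {\it subgroup conjugacy separable} (SCS), if $K$ and $H$ are conjugate
whenever their images are conjugate in every finite quotient of $G$;

3) {\it subgroup into-conjugacy separable} (SICS), if $K$ is conjugate into
$H$ whenever the same holds for their images in every finite quotient of $G$.}
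\end{defn}

O.~Bogopolski and F.~Grunewald~\cite[Theorems 1.3, 1.5, 1.8, 1.9]{BG} proved
SCS and SICS for free groups, and for those fundamental groups of finite trees
of finite groups in which every nontrivial subgroup of an edge group has
finite index in its normalizer. For the latter groups they assemble coverings
of a 3-dimensional complex inductively, along bi-regular graphs of large girth.

\medskip

{\bf Later proofs.} S.~Chagas and P.~Zalesskii~\cite{CZ1} extended SCS to all
finitely generated virtually free groups (we quote this result from the
account in~\cite{CZ2}). Three further arguments are close to our subject.

\begin{enumerate}
\item[--] L.~Ribes and P.~Zalesskii~\cite[Theorem A]{RZ} treat conjugacy of a
single element into a subgroup of a virtually free group. For elements of
infinite order they use M.~Hall's free factor theorem and the structure of
free profinite products. For elements of finite order they use profinite
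graphs of groups and conjugacy separability.

\item[--] O.~Bogopolski and K.-U.~Bux~\cite[Corollary B]{BB} deduce SICS for a
class of torsion-free hyperbolic groups from hereditary conjugacy
separability, virtual retractions, and a theorem on elementwise conjugacy.

\item[--] Chagas and Zalesskii~\cite[Proposition 2.2, Corollary 2.3]{CZ2} give
the shortest deduction that we know. It applies when $K$ has a suitable
element with virtually cyclic centralizer. Its inputs are hereditary conjugacy
separability, Minasyan's theorem on centralizers in profinite completions, a
result of~\cite{RZ}, and virtual retractions. (For the existence of these in
virtually free groups, see A.~Minasyan~\cite{Min}.)
\end{enumerate}

We prove the following theorem without any of these tools.

\begin{thm}\label{main}
Let $G$ be the fundamental group of a graph of finite groups of bounded
orders. Let $H$ be a finitely generated subgroup and $K$ an arbitrary subgroup
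of $G$. Suppose that
\begin{enumerate}
\item[$(\ast)$] in every finite quotient of $G$, the image of $K$ is conjugate
into the image of $H$.
\end{enumerate}
Then $K$ is conjugate into $H$.
\end{thm}

\begin{cor}\label{maincor}
Every such group $G$ is SICS and SCS.
\end{cor}

The graph need not be finite or a tree, and there is no normalizer condition.
Thus Corollary~\ref{maincor} contains all four theorems of~\cite{BG}, free
groups of any rank being the case of trivial vertex groups. In fact the groups
in Theorem~\ref{main} are exactly the virtually free groups
\cite[Chapter IV, Theorem 1.6]{DD}, but the proof does not need this. We take
for granted only the basic facts on profinite completions and graphs of groups
which are listed in Sections~\ref{aux} and~\ref{gog}. Even LERF is proved
along the way.

\medskip

{\bf Methods.} If $K$ is infinite, it produces a circuit in a coset graph of a
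free group. A double cover shows that this circuit lies on the loops given by
generators of $H$ in that free group, and so leads to a conjugator in $G$. The
resulting Lemma~\ref{circuit}, and the way we apply it, are implicit
in~\cite[proof of Theorem A]{RZ}; it is the proof of the lemma that we replace.
Counting the passages through an edge modulo a prime is a known device in the
study of profinite Cayley graphs, see~\cite{AS}.

If $K$ is finite, we complete a finite part of the coset space of $H$ to a
finite $G$-set, in such a way that no new finite subgroup acquires a fixed
point. Completing partial permutations is the idea of M.~Hall~\cite{Hall}, and
gluing actions of vertex groups is the classical way to prove virtual
freeness~\cite[Chapter II, \S2.6]{Serre}. To make the actions fit together, we
add orbits until conjugate subgroups have equally many fixed points. This step
is adapted from the construction of bisets for fusion systems by C.~Broto,
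R.~Levi and B.~Oliver~\cite[Section 5]{BLO}; see also S.~Park~\cite{Park}.

\medskip

Section~\ref{red} reduces SCS to SICS, and Section~\ref{aux} contains the
preliminaries. Infinite subgroups $K$ are treated in Section~\ref{inf} and
finite ones in Section~\ref{fin}.

\section{From the SICS-property to the SCS-property}\label{red}

\begin{prop}\label{sics-scs}
A group which is LERF and SICS is SCS.
\end{prop}

\demo Suppose that finitely generated subgroups $K$ and $H$ have conjugate
images in all finite quotients. By SICS, $K^g\leqslant H$ for some $g$. In
each finite quotient the images of $K^g$ and $H$ have the same order, so they
coincide. Hence every subgroup of finite index which contains $K^g$ contains
$H$, and LERF gives $K^g=H$. $\Box$

\section{Auxiliary statements}\label{aux}

All groups act on the right. We write $\fix(A,X)$ for the number of points of
$X$ fixed by a subgroup $A$. The first lemma is essentially due to Burnside.

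\begin{lem}\label{extend}
Let $P$ be a finite group, and let $X,Y$ be finite $P$-sets with
$\fix(A,X)=\fix(A,Y)$ for all $A\leqslant P$. Then every equivariant injection
of an invariant subset $D\subseteq X$ into $Y$ extends to an equivariant
bijection $X\rightarrow Y$.
\end{lem}

\demo The complements $X'$ of $D$ and $Y'$ of its image again satisfy
$\fix(A,X')=\fix(A,Y')$ for all $A$; in particular $|X'|=|Y'|$. If they are
nonempty, take a maximal $A$ for which this number is positive, and points
$x\in X'$, $y\in Y'$ fixed by $A$. Both points have stabilizer exactly $A$, so
the rule $xp\mapsto yp$ extends the injection to one more orbit. Repeat.
$\Box$

\begin{lem}\label{balance}
Let $G$ be a group, $(G_v)$ a family of subgroups of order at most $n$, and
$S$ a finite subset of a $G$-set $\Omega$. Then the $G_v$-sets $SG_v$ can be
enlarged to finite $G_v$-sets $X_v$ such that

{\rm (a)} a subgroup of $G_v$ which fixes a point of $X_v$ fixes a point of
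$\Omega$;

{\rm (b)} $\fix(A,X_u)=\fix(B,X_v)$ whenever $A\leqslant G_u$ and
$B\leqslant G_v$ are conjugate in $G$.
\end{lem}

\demo Start with $X_v=SG_v$ and perform the following step for
$d=n,n-1,\dots,1$. Before the step, (a) holds, (b) holds for subgroups of
order greater than $d$, and the sizes $|X_v|$ are bounded.

Replace each $X_v$ by $n!$ disjoint copies of itself. This preserves these
properties and makes all numbers of fixed points divisible by $n!$. Choose a
multiple $M$ of $n!$ with $M\geqslant |X_v|$ for all $v$. For each $v$, let
$A$ run through representatives of the $G_v$-conjugacy classes of those
subgroups of order $d$ in $G_v$ which fix a point of $\Omega$. For each such
$A$, add to $X_v$
$$\frac{M-\fix(A,X_v)}{|N_{G_v}(A):A|}$$
copies of the coset space $A\backslash G_v$. This number is a nonnegative
integer, and its denominator equals $\fix(A,A\backslash G_v)$.

Only subgroups conjugate into $A$ in $G_v$ have fixed points in
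$A\backslash G_v$. So (a) persists, and among the subgroups of order at least
$d$ only the $G_v$-conjugates of $A$ gain fixed points from these copies.
After the step, a subgroup of order $d$ in $G_v$ has exactly $M$ fixed points
in $X_v$ if it fixes a point of $\Omega$, and none otherwise. Hence (b) now
holds for all orders $\geqslant d$. At most $2^nMn$ points were added to each
$X_v$, so the sizes remain bounded. $\Box$

\medskip

For a residually finite group $G$, let $\widehat G$ be its profinite
completion, and let $\overline H$ be the closure in $\widehat G$ of a subgroup
$H\leqslant G$. We use the following standard facts
(see~\cite[Chapters 2 and 3]{RZbook}).

\begin{enumerate}
\item[--] The group $\widehat G$ is compact, and each of its closed subgroups
is an intersection of open subgroups. Every action of $G$ on a finite set
extends continuously to $\widehat G$.

\item[--] If $F$ has finite index in $G$, then $\overline F$ is open,
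$\overline F=\widehat F$, $\overline F\cap G=F$ and
$\widehat G=\overline F G$. In particular, if $G$ is LERF and $H$ is finitely
generated, then $\overline H\cap G=H$.
\end{enumerate}

\section{SICS-property: infinite subgroups}\label{inf}

\subsection{Circuits in coset graphs}

Let $F$ be a free group with basis $B$. We regard an $F$-set $Z$ as an
ordinary graph, without topology, with an edge $(z,b)$ from $z$ to $zb$ for
all $z\in Z$ and $b\in B$. The reduced word for $f\in F$ labels a path without
backtracking from $z$ to $zf$. A {\it circuit} is a closed path of positive
length which passes through no edge twice, in either direction. Every closed
path of positive length without backtracking contains a circuit: take a closed
subpath of least positive length.

\begin{lem}\label{circuit}
Let $L$ be a finitely generated subgroup of $F$, let $1\neq w\in F$, and let
$\delta\in\widehat F$. If $\delta w\delta^{-1}\in\overline L$, then
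$\delta\in\overline L F$.
\end{lem}

\demo Consider the $F$-set $Z=\overline L\backslash\widehat F$ with base point
$o=\overline L$. We must show that $o\delta$ is joined to $o$ by a path. Fix a
finite generating set of $L$, and let $C$ be the finite connected subgraph
formed by $o$ and the closed paths at $o$ labeled by these generators. Since
$w$ fixes $o\delta$, it labels a closed path at $o\delta$, and this path
contains a circuit~$c$. It suffices to prove that $c\subseteq C$.

Suppose that an edge $e$ of $c$ is not in $C$. Choose an open subgroup
$U\geqslant\overline L$ such that the projection $\pi$ of $Z$ onto the finite
set $Y=U\backslash\widehat F$ is injective on the vertices of the finite graph
$C\cup c$, and hence on its edges. Then $\pi(C)$ avoids the edge $\pi(e)$,
while $\pi(c)$ passes through it exactly once. Let $F$ act on
$Y\times\mathbb{Z}/2$ by
$$(y,i)\,b=\begin{cases}
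(yb,\,i+1)&\text{if }(y,b)=\pi(e),\\
(yb,\,i)&\text{otherwise,}
\end{cases}\qquad b\in B,$$
and extend this action to $\widehat F$. We obtain a double cover of the graph
$Y$, in which a path changes sheet exactly when it passes over $\pi(e)$. In
particular, $\pi(c)$ has no closed lift.

On the other hand, the generators of $L$ fix the point $\tilde o=(\pi(o),0)$,
and by continuity so does $\overline L$. Hence
$o\alpha\mapsto\tilde o\alpha$, $\alpha\in\widehat F$, is a well-defined map
of $F$-sets $Z\rightarrow Y\times\mathbb{Z}/2$ which lifts $\pi$. It takes $c$
to a closed lift of $\pi(c)$, a contradiction. $\Box$

\subsection{Finding the conjugator}

\begin{prop}\label{infinite}
Let $G$ be virtually free and LERF. Let $H\leqslant G$ be finitely generated
and $K\leqslant G$ infinite. If $(\ast)$ holds, then $K$ is conjugate into $H$.
\end{prop}

\demo For each open normal subgroup $N$ of $\widehat G$, the set of
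$\gamma\in\widehat G$ with $\gamma K\gamma^{-1}\leqslant HN$ is closed, and it
is nonempty by $(\ast)$. These sets decrease with $N$, so by compactness some
$\gamma$ lies in all of them. Then $\gamma K\gamma^{-1}\leqslant\overline H$.

Let $F$ be a free subgroup of finite index in $G$. The subgroup $L=H\cap F$ is
finitely generated, and $\overline H\cap\overline F=\overline L$ because
$\overline F$ is open. Write $\gamma=\delta g$ with $\delta\in\overline F$ and
$g\in G$. After replacing $K$ by $gKg^{-1}$ we have
$\delta K\delta^{-1}\leqslant\overline H$.

As $K$ is infinite, there is $1\neq w\in K\cap F$. Then
$\delta w\delta^{-1}\in\overline L$, and Lemma~\ref{circuit} gives
$\delta=\lambda f$ with $\lambda\in\overline L\leqslant\overline H$ and
$f\in F$. Therefore
$$fKf^{-1}\leqslant\lambda^{-1}\overline H\lambda\cap G
=\overline H\cap G=H.\eqno{\Box}$$

Free groups are torsion-free, and they are LERF~\cite{Hall}. So for them SICS
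and SCS already follow from Propositions~\ref{infinite} and~\ref{sics-scs}.

\section{SICS-property: finite subgroups}\label{fin}

\subsection{Graphs of groups}\label{gog}

From now on $G$ is as in Theorem~\ref{main}. Orient the edges of the
underlying connected graph and choose a maximal tree $T$. Each vertex $v$
carries a finite group $G_v$. Each edge $e$ from $u$ to $v$ carries a subgroup
$G_e\leqslant G_u$ and an embedding $\rho_e:G_e\rightarrow G_v$. The group $G$
is generated by the groups $G_v$ and by letters $t_e$, subject to the relations
$$a\,t_e=t_e\,\rho_e(a)\quad(a\in G_e),\qquad\qquad t_e=1\quad(e\in T).
\eqno{(1)}$$
We call the elements of the groups $G_v$ and the elements $t_e^{\pm1}$ the
{\it standard generators}. We need three basic facts~\cite[Chapter I]{Serre}:
the groups $G_v$ embed in $G$, every finite subgroup of $G$ is conjugate into
some $G_v$, and every torsion-free subgroup of $G$ is free.

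\subsection{From infinite actions to finite actions}

\begin{prop}\label{approx}
Let $S$ be a finite subset of a $G$-set $\Omega$. Then $G$ has an action on a
finite set $X\supseteq S$ such that

{\rm (i)} every equality $sy=s'$ which holds in $\Omega$, with $s,s'\in S$ and
$y$ a standard generator, also holds in $X$;

{\rm (ii)} a finite subgroup of $G$ which fixes a point of $X$ fixes a point
of $\Omega$.
\end{prop}

\demo Take the $G_v$-sets $X_v\supseteq SG_v$ of Lemma~\ref{balance}. Let $e$
be an edge from $u$ to $v$. The group $G_e$ acts on $X_u$, and through
$\rho_e$ on $X_v$. Each $A\leqslant G_e$ is conjugate to $\rho_e(A)=A^{t_e}$,
so by (b) it has equally many fixed points in these two sets. By (1), the set
$$D_e=\{x\in SG_u\mid xt_e\in SG_v\},$$
computed in $\Omega$, is $G_e$-invariant, and $x\mapsto xt_e$ is an
equivariant injection $D_e\rightarrow X_v$. Lemma~\ref{extend} extends it to a
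bijection $\tau_e:X_u\rightarrow X_v$ with
$$\tau_e(xa)=\tau_e(x)\rho_e(a)\qquad(x\in X_u,\ a\in G_e).$$

Since $T$ is a maximal tree, the bijections $\tau_e$ with $e\in T$ identify
all the sets $X_v$ with one finite set $X$. These bijections are the identity
on $S$, so the copies of $S$ become a single subset of $X$. Now every $G_v$
acts on $X$, and we let $t_e$ act as $\tau_e$. The relations (1) hold, so this
is an action of $G$, and (i) holds by construction. It suffices to check (ii)
for subgroups of vertex groups, and there it is (a). $\Box$

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{maincor}}

1) Let $H=\langle h_1,\dots,h_r\rangle$ and let $g\in G$. Consider the $G$-set
$\Omega=H\backslash G$ with base point $o=H$. Write $h_1,\dots,h_r,g$ as words
in the standard generators, and let $S$ consist of the points $op$, where $p$
is a prefix of one of these words (the empty and the full word included). Take
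$X$ from Proposition~\ref{approx}. By (i) and (ii), the action on $X$ has the
following properties:
\begin{enumerate}
\item[--] $H$ fixes $o$, and $g$ fixes $o$ only if $g\in H$;
\item[--] every finite subgroup with a fixed point is conjugate into $H$.
\end{enumerate}

2) The stabilizer of $o\in X$ has finite index in $G$. So the first property
shows that $G$ is LERF. For the trivial subgroup in place of $H$, the second
property shows that this stabilizer is torsion-free. Hence $G$ is virtually
free.

\medskip

3) Suppose that $(\ast)$ holds. If $K$ is infinite, it is conjugate into $H$
by Proposition~\ref{infinite}. If $K$ is finite, take $X$ from 1) with $g=1$,
and apply $(\ast)$ to the image of $G$ in the symmetric group of $X$. Since
$H$ fixes a point of $X$, so does $K$. By the second property, $K$ is
conjugate into $H$. This proves Theorem~\ref{main}.

\medskip

4) In particular $G$ is SICS. Being LERF, it is SCS by
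Proposition~\ref{sics-scs}. $\Box$

\end{document}
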